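\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ran}{\R_{\mathrm{an}}}
\newcommand{\Ranexp}{\R_{\mathrm{an},\exp}}
\DeclareMathOperator{\dist}{dist}

\title{Which metric spaces allow reconstruction from few random distances?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Place $n$ points in a known metric space and disclose each distance between them independently with probability $p$. In Euclidean space, Benjamini and Tzalik proved that almost all of the points can be reconstructed once $pn\to\infty$. We ask what happens in other spaces.

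We characterise the metric spaces in which some $p=o(1)$ suffices for every point set. For spaces definable in an o-minimal structure, we show that the threshold is either at most $(\log n)^{O(1)}/n$ or $1-o(1)$. It is $1/n$ for analytic norms and for symmetric spaces of noncompact type, and $1/n$ is the threshold for a reconstructible set of linear size in every compact analytic Riemannian manifold. The spaces $\ell_q^d$ have threshold $1/n$ in every dimension exactly when $q$ is neither an odd integer nor $\infty$.
\end{abstract}

\section{Introduction}

Let $X$ be a metric space with at least two points, and let $v=(v_1,\dots,v_n)\in X^n$ be a \emph{configuration}, whose points may coincide. We know $X$, and we are told $\dist(v_i,v_j)$ for each edge $ij$ of a graph $G$ on $[n]$. A configuration $u\in X^n$ is \emph{compatible} if it has the same distances as $v$ on the edges of $G$. A pair is \emph{determined} if all compatible configurations give it the same distance, and a subset of $[n]$ is \emph{reconstructible} if all of its pairs are determined. Unless we say otherwise, $G\sim G(n,p)$, and ``w.h.p.'' refers to $n\to\infty$, uniformly in $v$.

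Benjamini and Tzalik \cite{BT} began the study of this problem on the real line. There, Gir\~ao, Illingworth, Michel, Powierski, and Scott \cite{GIMPS} showed that $1/n$ is the threshold for a reconstructible set of linear size, and Montgomery, Nenadov, Portier, and Szab\'o \cite{MNPS} showed that one random graph serves all configurations of distinct points at once. Finer results near the threshold are due to Zakharov \cite{Zak}. In $\R^d$, Barnes, Petr, Portier, Randall Shaw, and Sergeev \cite{BPPRS} reconstructed almost all of the points for $p>n^{-2/(d+4)}$. The right order was found in a recent revision of \cite{BT}.

\begin{theorem}[\cite{BT}]\label{thm:BT}
Fix $d$, and let $v$ consist of $n$ distinct points of $\R^d$. If $pn\to\infty$, then w.h.p.\ there is a reconstructible set of size $n-o(n)$. If $pn\to0$, then w.h.p.\ every reconstructible set has size $o(n)$.
\end{theorem}

Benjamini and Tzalik formulate the reconstruction problem in an arbitrary metric space, and they ask which spaces admit an analogue of their extremal theorem for dense graphs on the line. As far as we know, the corresponding question for random graphs has remained open outside Euclidean geometry.

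\begin{question}\label{qu:main}
In which metric spaces can almost all of every configuration be reconstructed with $p=o(1)$? How small can $p$ be?
\end{question}

There is a simple obstruction. Let $a,b\in S\subseteq[n]$. We call the pair $ab$ \emph{loose in $S$} if some $u\in X^S$ has the same distances as $v$ on every pair of $S$ except $ab$, and a different distance on $ab$. For example, if $a$ and $b$ are the only points of $S$ outside some hyperplane of $\R^d$, then reflecting one of them shows that $ab$ is loose. Let $\lambda(v)$ be the largest number of disjoint pairs that are loose in a common set $S$, and let $\lambda(X)$ be the supremum of $\lambda(v)$ over all finite configurations in $X$.

Our first result answers the first part of Question~\ref{qu:main}: loose pairs are the only obstruction.

\begin{theorem}\label{thm:general}
Let $X$ be a metric space.
\begin{enumerate}[label=(\alph*)]
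\item If $\lambda(X)=\infty$, then for each $n$ there is a configuration in which w.h.p.\ no reconstructible set has more than $(1+p)n/2+o(n)$ points.
\item If $\lambda(X)=\lambda<\infty$, then in every configuration there is w.h.p.\ a reconstructible set omitting only $O_\lambda\big((p^{-1}\log n)^{2\lambda+3}\big)$ points.
\end{enumerate}
\end{theorem}

In this generality the exponent must grow linearly with $\lambda$ (Proposition~\ref{prop:sharp}). Much more is true for spaces that are \emph{definable} in an o-minimal structure (see Section~\ref{sec:tools}). These include all semialgebraic metrics, all spaces $\ell_q^d$, and all compact analytic Riemannian manifolds.

\begin{theorem}\label{thm:definable}
For every definable metric space $X$ and integer $\lambda\ge1$ there is a constant $C$ with the following property. In every configuration $v$ with $\lambda(v)\le\lambda$, there is w.h.p.\ a reconstructible set omitting at most $(\log n)^C/p$ points.
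\end{theorem}

So for a definable space, the threshold for reconstructing almost all of every configuration is either at most $(\log n)^{O(1)}/n$ or $1-o(1)$. The logarithm in Theorem~\ref{thm:definable} cannot be removed altogether (Proposition~\ref{prop:sharp}), but in many classical geometries it can. There we do not even need $G$ to be random. Call a graph on $[n]$ \emph{$\beta$-joined} if it has an edge between any two disjoint sets of at least $\beta n$ vertices.

\begin{theorem}\label{thm:linear}
Let $X$ be one of the following:
\begin{enumerate}[label=(\roman*)]
\item $\ell_q^d$, where $1<q<\infty$ is not an odd integer;
\item $\R^d$ with a norm that is real-analytic away from the origin;
\item a round sphere or a Riemannian symmetric space of noncompact type;
\item a compact connected real-analytic Riemannian manifold without boundary.
\end{enumerate}
Let $\Omega=X$ in cases (i)--(iii). In case (iv), let $\Omega$ be an open ball whose radius is half the injectivity radius. Then for every $\eps>0$ there is $\beta>0$ such that, whenever $G$ is $\beta$-joined, every $v\in\Omega^n$ has a reconstructible set of size at least $(1-\eps)n$.
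\end{theorem}

\begin{corollary}\label{cor:linear}
Let $pn\to\infty$. In cases (i)--(iii), w.h.p.\ every configuration has a reconstructible set of size $n-o(n)$. In case (iv), w.h.p.\ every configuration in $X$ has $O_X(1)$ reconstructible sets that together cover $n-o(n)$ points. In all cases, if $pn\to0$, then w.h.p.\ every reconstructible set has size $o(n)$.
\end{corollary}

The restrictions in these statements are needed.

\begin{theorem}\label{thm:examples}
\begin{enumerate}[label=(\alph*)]
\item Let $X$ be a normed space that is not strictly convex, or let $X=\ell_q^d$ with $q\ge3$ an odd integer and $d>\binom{q+2}2$. Then there are configurations in which, for any $p=o(1)$, w.h.p.\ every reconstructible set has size $o(n)$.
\item The flat torus $\R^2/\mathbb Z^2$ has $\lambda=\infty$.
\item There is a $C^\infty$ Riemannian metric on the $2$-torus that has, for every $n$, a configuration of $n$ points in which no undisclosed distance is determined.
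\end{enumerate}
\end{theorem}

In particular, Theorem~\ref{thm:BT} extends to $\ell_q^d$ for all $d$ if and only if $q\notin\{1,3,5,\dots\}\cup\{\infty\}$.

Global rigidity in non-Euclidean norms has been studied for generic or typical configurations, by Dewar, Hewetson, and Nixon \cite{DHN} in analytic planes and by Sugiyama and Tanigawa \cite{ST} in $\ell_q^d$. Such results say nothing about special configurations, which are the difficulty here. Another line of work \cite{FILN,HJM} approximates an unknown manifold from noisy data about random points. In our setting the space is known, the points are arbitrary, and the recovery is exact. Finally, $\lambda$ is a relative of the star number of Hanneke and Yang \cite{HY}, and our averaging over loose pairs is a version of the leave-one-out argument for that parameter \cite{Han}.

\subsection{Proof outline}

Following \cite{BT}, we associate with $u\in X^n$ its \emph{disagreement graph}, which consists of the pairs $ij$ with $\dist(u_i,u_j)\ne\dist(v_i,v_j)$. Thus $u$ is compatible exactly when this graph shares no edge with $G$. The definition of a loose pair gives the following rule.

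\begin{observation}\label{obs:rule}
If a pair $e\subseteq S$ is not loose in $S$, and all other pairs of $S$ are determined, then $e$ is determined.
\end{observation}

By sprinkling, it is enough to show that every large matching contains a pair that is determined with probability bounded away from zero. For Theorem~\ref{thm:general}, we count nearly complete subgraphs of $G$ to which Observation~\ref{obs:rule} applies. Restricting a second moment calculation to the cliques on which a deduction is valid is the device behind the polluted bootstrap percolation of \cite{BPPRS}.

For Theorem~\ref{thm:definable}, $G$ is too sparse to contain these cliques. A theorem of Chernikov and Starchenko shows that every compatible configuration has a sparse disagreement graph, but this graph could still have a few vertices of large degree. We construct a nested sequence of about $\log_2 n$ vertex sets. A vertex of large degree in one set forces many of its neighbours in $G$ to have large degree in the previous set. The number of such vertices then doubles at each step, so the last set has none.

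For Theorem~\ref{thm:linear}, we need a substitute for affine subspaces. We use the domains of certain partial isometries of $X$. The main step is to show that an isometry defined on part of an analytic arc continues along the whole arc. This bounds the length of descending chains of domains. We can then pass to a set of points that no domain almost contains without containing it, in place of the descent to a rich affine subspace in \cite{BPPRS,BT}.

Section~\ref{sec:tools} collects the results that we quote. Sections~\ref{sec:general}--\ref{sec:examples} prove the four theorems in order, and Section~\ref{sec:conclusion} discusses sharpness and remaining questions.

\section{Tools from tame geometry and graph theory}\label{sec:tools}

A set is \emph{definable} if it is definable with parameters in a given o-minimal expansion of the real field, and a \emph{definable family} is the family of fibres of a definable set. We refer to \cite{vdDM96} for background. A metric space $X\subseteq\R^M$ is definable if $X$ and its metric are definable in one such structure. We use three structures: $\Ran$, generated by analytic functions restricted to compact boxes; its expansion $\Ran^{\R}$ by the real power functions; and its expansion $\Ranexp$ by the exponential, which contains $\Ran^\R$. The last of these has analytic cell decomposition \cite{vdDM94}.

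All spaces in Theorem~\ref{thm:linear} are complete analytic submanifolds of some $\R^M$, definable in $\Ranexp$. This is immediate for the normed spaces and the sphere. Each irreducible factor of a symmetric space of noncompact type is, up to scale, a semialgebraic totally geodesic submanifold of a space of positive definite matrices \cite[Section 2.6]{Ebe}. There $\dist(A,B)^2$ is the sum of the squared logarithms of the eigenvalues of $A^{-1}B$. A compact analytic manifold embeds analytically in some $\R^M$ \cite{Mor}, and its distance function is subanalytic \cite{Tam}, hence definable in $\Ran$.

The first tool is due to Chernikov and Starchenko. Their regularity lemma \cite[Section 5]{CS} covers all but a $\delta/2$ fraction of $I\times J$ by $\delta^{-O(1)}$ boxes, each contained in $E$ or disjoint from it. The largest box contained in $E$ gives the following statement.

\begin{theorem}[\cite{CS}]\label{thm:CS}
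For every definable relation $E$ there is $c\ge1$ with the following property. Let $0<\delta\le1/2$, and let $(x_i)_{i\in I}$ and $(y_j)_{j\in J}$ be finite sequences with $(x_i,y_j)\in E$ for at least $\delta|I||J|$ pairs $(i,j)$. Then there are $I'\subseteq I$ and $J'\subseteq J$, with $|I'|\ge\delta^c|I|$ and $|J'|\ge\delta^c|J|$, such that $(x_i,y_j)\in E$ for all $i\in I'$ and $j\in J'$.
\end{theorem}

\begin{corollary}\label{cor:sparse}
For every definable metric space there is $c\ge1$ such that, if $0<\delta\le1/2$ and $G$ is $\delta^c$-joined, then the disagreement graph of every compatible configuration has at most $\delta n^2$ edges.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:CS} to the points $(v_i,u_i)\in X^2$ and the relation of disagreement. A denser graph would give two sets of size at least $\delta^cn$ that disagree on all pairs between them. These sets are disjoint, and $G$ has no edge between them.
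\end{proof}

There are at most $3^n$ pairs of disjoint subsets of $[n]$, so a union bound gives
\begin{equation}\label{eq:joined}
G(n,p)\text{ is w.h.p.\ $\beta$-joined whenever }pn\ge2\beta^{-2}.
\end{equation}

We also need Miller's description of definable functions of one variable.

\begin{theorem}[\cite{Mil}; see also {\cite[Section 5]{vdDM96}}]\label{thm:Miller}
Let $f$ be definable in $\Ran^\R$ and not identically zero near $0^+$. Then $f(t)=t^{r_0}F(t^{r_1},\dots,t^{r_m})$ for all small $t>0$, where $F$ is a convergent power series with $F(0)\neq0$, and $r_1,\dots,r_m>0$. If $f$ is definable in $\Ran$, then all $r_i$ can be taken rational.
\end{theorem}

An \emph{arc} in $Y\subseteq\R^M$ is an analytic map from an open interval to $Y$. It is \emph{regular} if each of its $M$ coordinates is either constant or has nowhere vanishing derivative. We call $A\subseteq Y$ \emph{arc-closed} if it contains every regular arc in $Y$ of which it contains a sub-arc. A \emph{staircase} of length $N$ in a family $\mathcal A$ of subsets of $Y$ consists of sets $A_1,\dots,A_N\in\mathcal A$ and points $y_1,\dots,y_N\in Y$ such that $y_i\notin A_i$ for all $i$, and $y_j\in A_i$ for all $i<j$.

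The next lemma is a uniform variant of the Noetherian property of arc-symmetric sets, due to Kurdyka \cite{Kur88} and extended by Adamus \cite{Ada}. Its proof is the usual induction on dimension, and we give it in Appendix~\ref{app}.

\begin{lemma}\label{lem:staircase}
Let $Y$ be a set and $\mathcal A$ a family of arc-closed subsets of $Y$, both definable in $\Ranexp$. Then there is $N$ such that $\mathcal A$ has no staircase of length $N$. Consequently, every intersection of members of $\mathcal A$ is an intersection of at most $N$ of them.
\end{lemma}

\section{Arbitrary metric spaces}\label{sec:general}

We begin by reducing the problem to one about matchings.

\begin{lemma}\label{lem:sprinkle}
Let $0<\alpha\le1$ and $t=\lceil3\alpha^{-1}\log n\rceil$. Suppose that every matching of $N$ pairs in $[n]$ contains a pair that $G(n,p/t)$ determines with probability at least $\alpha$. Then, with probability at least $1-1/n$, the graph $G(n,p)$ gives a reconstructible set omitting fewer than $2N$ points.
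\end{lemma}

\begin{proof}
The pairs that $G(n,p/t)$ determines with probability less than $\alpha$ contain no matching of size $N$. Hence some set $Z$ of fewer than $2N$ vertices meets all of them. We can couple $G(n,p)$ to contain $t$ independent copies of $G(n,p/t)$. Each pair disjoint from $Z$ then stays undetermined with probability at most $(1-\alpha)^t\le n^{-3}$, and a union bound finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
A loose pair stays loose when other points are deleted. So if $\lambda(X)=\infty$, there is a configuration of $n$ points with $\lfloor n/2\rfloor$ disjoint pairs that are loose in $[n]$. Such a pair is determined only if it is an edge of $G$, and w.h.p.\ this happens for at most $pn/2+o(n)$ of them. This proves (a).

For (b), let $\mathcal M$ be a matching of $N\ge2\lambda+2$ pairs. Among any $\lambda+1$ of its pairs, at least one is not loose in their union. By averaging, there are a pair $e\in\mathcal M$ and a family $\mathcal T$ of $\lambda$-subsets of $\mathcal M\setminus\{e\}$ such that
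\[
|\mathcal T|\ge\frac1{\lambda+1}\binom{N-1}{\lambda},
\]
and such that $e$ is not loose in $S_T=e\cup\bigcup T$ for any $T\in\mathcal T$.

Let $p_0\ge N^{-1/(2\lambda+3)}$. Let $Y$ count the sets $T\in\mathcal T$ for which $G(n,p_0)$ contains every pair of $S_T$ other than $e$. Put $h(j)=\binom{2j+2}2-1=j(2j+3)$. Each $T$ requires $h(\lambda)$ edges, and two sets with $j$ common members share $h(j)$ of these. Hence $\mathbb EY=|\mathcal T|p_0^{h(\lambda)}$ and
\[
\frac{\mathbb EY^2}{(\mathbb EY)^2}
\le\frac1{|\mathcal T|}\sum_{j=0}^\lambda\binom\lambda jN^{\lambda-j}p_0^{-h(j)}
=\frac{N^\lambda}{|\mathcal T|}\sum_{j=0}^\lambda\binom\lambda j\big(Np_0^{2j+3}\big)^{-j}
=O_\lambda(1).
\]
Thus $Y>0$ with probability at least some $\alpha=\alpha(\lambda)>0$, and in that case $e$ is determined by Observation~\ref{obs:rule}. Now apply Lemma~\ref{lem:sprinkle} with $N=\lceil(t/p)^{2\lambda+3}\rceil$.
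\end{proof}

\section{Proof of Theorem~\ref{thm:definable}}\label{sec:definable}

Corollary~\ref{cor:sparse} rules out dense disagreement graphs. The following lemma deals with the sparse ones, and holds in any metric space.

\begin{lemma}\label{lem:sparse}
Fix an integer $k\ge2$ and $0<\eps\le1/2$. Let $v$ be a configuration of $n$ points with $\lambda(v)<k$. Let $\mathcal D$ be the family of its disagreement graphs with at most $\delta n^2$ edges, where $\delta=(\log n)^{-7}$. If $p\ge(\log n)^4/n$, then w.h.p.\ the members of $\mathcal D$ that share no edge with $G$ cover at most $\eps n^2$ pairs in total.
\end{lemma}

We first deduce the theorem from it.

\begin{proof}[Proof of Theorem~\ref{thm:definable} assuming Lemma~\ref{lem:sparse}]
Put $k=\lambda+1$, $\eps=1/(20k^3)$, and $C_1=14c+4$, with $c$ as in Corollary~\ref{cor:sparse}. Let $\mathcal M$ be a matching of $N$ pairs, where $N\to\infty$. Let $G_1$ and $G_2$ be independent random graphs on its $2N$ vertices, each with edge probability $(\log2N)^{C_1}/(2N)$. By \eqref{eq:joined}, Corollary~\ref{cor:sparse}, and Lemma~\ref{lem:sparse}, applied to these $2N$ points, w.h.p.\ $G_1$ determines all but $4\eps N^2$ of their pairs.

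Choose $e_0\in\mathcal M$ uniformly, independently of both graphs. W.h.p.\ $G_2$ contains at least $\lambda$ pairs of $\mathcal M\setminus\{e_0\}$, and we choose distinct pairs $e_1,\dots,e_\lambda$ uniformly among them. If it does not, we choose them uniformly from $\mathcal M\setminus\{e_0\}$. By symmetry, $(e_0,\dots,e_\lambda)$ is a uniformly random sequence of distinct members of $\mathcal M$, and it is independent of $G_1$.

With probability at least $1/k$, the pair $e_0$ is not loose in $e_0\cup\dots\cup e_\lambda$. The probability that $G_1$ fails to determine some pair between two different $e_i$ is at most
\[
\binom k2\frac{4\eps N^2}{\binom N2}+o(1)\le\frac1{4k}+o(1).
\]
By Observation~\ref{obs:rule}, $G_1\cup G_2$ determines $e_0$ with probability at least $\alpha=1/(2k)$. The same therefore holds for some fixed member of $\mathcal M$. The graph $G_1\cup G_2$ has edge probability at most $(\log n)^{C_1}/N$, so Lemma~\ref{lem:sprinkle} applies with $N=\lceil t(\log n)^{C_1}/p\rceil$.
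\end{proof}

For the rest of this section, we work in the setting of Lemma~\ref{lem:sparse} and take $n$ large. Put
\[
J=\lceil\log_2n\rceil,\quad
\xi=\frac{\eps}{4(J+1)},\quad
\theta=\frac{\xi}{8k^2},\quad
m=\left\lceil\frac{32k}{\theta\xi}\right\rceil,\quad
\rho=(\log n)^{-5}.
\]
Thus $\xi$ and $\theta$ have order $1/\log n$, and $m$ has order $(\log n)^2$.

Let $R\subseteq[n]$. A vertex is \emph{$R$-heavy} for $D\in\mathcal D$ if it has more than $\theta n$ $D$-neighbours in $R$. Each $D\in\mathcal D$ has at most $2\delta n/\theta\le\rho n$ such vertices. Let $L(R)$ be the graph of all pairs $xy\subseteq R$ that belong to some $D\in\mathcal D$ for which neither $x$ nor $y$ is $R$-heavy. For $a\in R$, we say that an $m$-set $T\subseteq R\setminus\{a\}$ \emph{anchors $a$ in $R$} if there are at most $\theta n/2$ vertices $b\in R\setminus(T\cup\{a\})$ for which $ab$ is loose in $T\cup\{a,b\}$. None of these definitions involves $G$.

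\begin{lemma}\label{lem:clean}
Every $R\subseteq[n]$ with $|R|\ge3n/4$ has a subset $R'$ with $|R\setminus R'|\le2\xi n$ such that
\begin{enumerate}[label=(\alph*)]
\item the subgraph of $L(R)$ induced on $R'$ has maximum degree at most $\rho n$, and
\item each $a\in R'$ is anchored in $R$ by at least three quarters of the $m$-subsets of $R\setminus\{a\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), let $F$ be a maximal subgraph of $L(R)$ with maximum degree at most $\Delta=\lfloor\rho n\rfloor$. Let $Z$ be the set of vertices of degree $\Delta$ in $F$. Every edge of $L(R)$ that avoids $Z$ lies in $F$, so it suffices to prove that $|Z|\le\xi n$.

Suppose not. Then $F$ has at least $\xi n\Delta/2$ edges, and a uniformly random edge of $F$ contains any given vertex with probability at most $2/(\xi n)$. For each $e\in F$, fix a graph $D_e\in\mathcal D$ witnessing that $e\in L(R)$. Choose $e_1,\dots,e_k\in F$ uniformly and independently. For distinct $i,j,l$, we have
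\begin{align*}
\mathbb P(e_i\cap e_j\ne\emptyset)&\le4/(\xi n),\\
\mathbb P(e_j\in D_{e_i})&\le2\delta n/(\xi\Delta),\\
\mathbb P(D_{e_i}\text{ has an edge between $e_i$ and $e_j$})&\le4\theta/\xi=1/(2k^2),\\
\mathbb P(D_{e_i}\text{ has an edge between $e_j$ and $e_l$})&\le8\delta/\xi^2.
\end{align*}
The third bound holds because the ends of $e_i$ are not $R$-heavy for $D_{e_i}$. The other three bounds are $o(1)$. So with positive probability none of these events occurs for any $i,j,l$. Then $e_1,\dots,e_k$ are disjoint and all loose in their union, contradicting $\lambda(v)<k$.

For (b), note that the loose pairs in any set of $m+2$ vertices can be covered by $2k$ vertices, so there are at most $2k(m+1)$ of them. Hence, for uniformly random $a$, $T$, and $b$ in $R$, the pair $ab$ is loose in $T\cup\{a,b\}$ with probability at most $4k/m$. By Markov's inequality, a random $T$ fails to anchor a random $a$ with probability at most $8k/(m\theta)\le\xi/4$. Applying Markov's inequality again, at most $\xi n$ vertices violate (b). We obtain $R'$ by deleting these vertices and $Z$.
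\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sparse}]
By monotonicity we may take $p=(\log n)^4/n$. Let $R_0=[n]$, and for $0\le j\le J$ let $R_{j+1}=R_j'$ and $L_j=L(R_j)$. All of these sets have size at least $(1-\eps/2)n\ge3n/4$.

For $1\le j\le J$ and $a\in R_{j+1}$, call an $m$-set $T\subseteq R_j\setminus\{a\}$ \emph{useful} for $(a,j)$ if it anchors $a$ in $R_j$ and spans no edge of $L_{j-1}$. By Lemma~\ref{lem:clean}(a), a random $T$ spans such an edge with probability $O(m^2\rho)=o(1)$. So at least two thirds of the $m$-sets are useful. Put $s=\lfloor pn/(8m)\rfloor$, which has order $(\log n)^2$. We claim that w.h.p.\ $G$ has the following properties.
\begin{enumerate}[label=(G\arabic*)]
\item For all such $(a,j)$, the neighbourhood of $a$ contains $s$ disjoint useful sets.
\item Every nonempty set $U$ of at most $4\delta n/\theta$ vertices spans fewer than $s|U|/6$ edges.
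\end{enumerate}

For (G1), the vertex $a$ has at least $4sm$ neighbours in $R_j$, except with probability $e^{-\Omega(pn)}$. List these neighbours in random order, and cut the first $4sm$ into $4s$ blocks of size $m$. Given the earlier blocks, each block is a uniformly random $m$-set avoiding them. A uniformly random $m$-set meets them with probability $O(mp)=o(1)$, so each block is useful with conditional probability at least $1/2$. By Chernoff's bound, at least $s$ blocks are useful, except with probability $e^{-\Omega(s)}=o(n^{-2})$. For (G2), the probability that some set of size $r$ fails is at most $\big(n(3erp/s)^{s/6}\big)^r$. Since $rp/s=o(1)$, the sum over $r$ is $o(1)$.

Assume (G1) and (G2), and let $D\in\mathcal D$ share no edge with $G$. For $0\le j\le J$, let $B_j$ be the set of vertices of $R_{j+1}$ that are $R_j$-heavy for $D$. We claim that if $j\ge1$ and $a\in B_j$, then every useful set $T$ in the neighbourhood of $a$ meets $B_{j-1}$.

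Suppose that $T$ does not. Then no vertex of $T$ is $R_{j-1}$-heavy. Every edge of $D$ inside $T$ would therefore lie in $L_{j-1}$, so there is no such edge. There is also no edge of $D$ from $a$ to $T$, as these pairs lie in $G$. For $x\in T$, each $D$-neighbour of $x$ in $R_j$ is either $R_{j-1}$-heavy or an $L_{j-1}$-neighbour of $x$, so there are at most $2\rho n$ of them. Finally, if $b\in R_j$ is a $D$-neighbour of $a$ with no $D$-neighbour in $T$, then $D$ shows that $ab$ is loose in $T\cup\{a,b\}$. Since $T$ anchors $a$, the number of $D$-neighbours of $a$ in $R_j$ is at most
\[
\theta n/2+2m\rho n\le\theta n.
\]
This contradicts $a\in B_j$ and proves the claim.

By (G1), each vertex of $B_j$ has at least $s$ neighbours in $B_{j-1}$. So $U=B_j\cup B_{j-1}$ spans at least $s|B_j|/2$ edges of $G$, and $|U|\le4\delta n/\theta$. If $B_j$ is nonempty, (G2) forces $|U|>3|B_j|$, whence $|B_{j-1}|>2|B_j|$. As $2^J\ge n$, the set $B_J$ must be empty.

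Thus every edge of $D$ inside $R_{J+1}$ belongs to $L_J$, which does not depend on $D$. At most $\eps n^2/2$ pairs are not contained in $R_{J+1}$, and $L_J$ has at most $\rho n^2$ edges inside $R_{J+1}$. The lemma follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:linear}}\label{sec:linear}

Let $X$ and $\Omega$ be as in the theorem. Put $Z=\Omega\times X$, and let $\pi\colon Z\to\Omega$ be the projection. We write
\[
(x,y)\perp(x',y')\quad\text{if}\quad\dist(x,x')=\dist(y,y').
\]
For $S\subseteq Z$, let $S^\perp$ be the set of points $w\in Z$ with $w\perp w'$ for all $w'\in S$, and let $\overline S=S^{\perp\perp}$. The map $S\mapsto\overline S$ is a closure operator. Call $S$ a \emph{clique} if $S\subseteq S^\perp$. A clique is the graph of a distance-preserving map from $\pi(S)$ to $X$.

If $S$ is a clique, then $\overline S\subseteq S^\perp=\overline S^{\perp}$, so $\overline S$ is a clique too. Moreover,
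\begin{equation}\label{eq:absorb}
w\in S^\perp\text{ and }\pi(w)\in\pi(\overline S)\quad\Longrightarrow\quad w\in\overline S.
\end{equation}
Indeed, if $w=(x,y)$ and $(x,y')\in\overline S$, then $w\perp(x,y')$, so $\dist(y,y')=0$.

All of the geometry is contained in the next lemma.

\begin{lemma}\label{lem:continuation}
\begin{enumerate}[label=(\alph*)]
\item For each $w\in Z$, the set $w^\perp$ is arc-closed in $Z$.
\item If a clique $K$ is an intersection of finitely many sets $w^\perp$, then $\pi(K)$ is arc-closed in $\Omega$.
\end{enumerate}
\end{lemma}

We prove the theorem first. The way we collect all exceptional points into one small set adapts the removal of a largest non-expanding set in \cite{MNPS}.

\begin{proof}[Proof of Theorem~\ref{thm:linear} assuming Lemma~\ref{lem:continuation}]
By Lemmas~\ref{lem:continuation}(a) and~\ref{lem:staircase}, there is $N_0$ such that the sets $w^\perp$ have no staircase of length $N_0$. Let $\mathcal P$ be the family of projections of those sets $w_1^\perp\cap\dots\cap w_{N_0}^\perp$ that are cliques. This family is definable. It contains $\pi(\overline S)$ for every clique $S$, because $\overline S$ is an intersection of sets $w^\perp$. By Lemmas~\ref{lem:continuation}(b) and~\ref{lem:staircase}, there is $N\ge\max(N_0,2)$ such that $\mathcal P$ has no staircase of length $N$.

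We may assume that $\eps<1$. Put $\theta=\eps/(2N)$ and $\gamma=\theta/4$. We then choose $\delta$ small in terms of $N$ and $\gamma$, and $\beta$ small in terms of $\delta$. If $\beta n\le1$, then $G$ is complete, so we may assume that $n>1/\beta$.

Start with $R=[n]$. Say that $P\in\mathcal P$ \emph{misses} $i$ if $v_i\notin P$. As long as some $P\in\mathcal P$ misses at least one and at most $\theta n$ indices of $R$, delete those indices from $R$. One deleted point from each step gives a staircase, so there are fewer than $N$ steps. At the end $|R|\ge(1-\eps/2)n$, and each $P\in\mathcal P$ misses either no index of $R$ or more than $\theta n$ of them.

Call $B\subseteq R$ \emph{weak} if, for each $a\in B$, some $P_a\in\mathcal P$ misses an index of $R$ but misses no neighbour of $a$ in $R\setminus B$. A union of weak sets is weak. We claim that no weak set $B$ has $\gamma n\le|B|\le2\gamma n$. If one did, each $P_a$ would miss more than $\theta n/2$ indices of $R\setminus B$. Apply Theorem~\ref{thm:CS} to the definable relation $v_i\notin P_a$, for $a\in B$ and $i\in R\setminus B$. This gives a subset of $B$ and a subset of $R\setminus B$, each of size at least $(\theta/2)^c\gamma n\ge\beta n$, with no edge of $G$ between them. This contradiction proves the claim. It follows that the union $B^*$ of all weak sets of size less than $\gamma n$ also has size less than $\gamma n$.

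Let $u$ be any compatible configuration, let $D$ be its disagreement graph, and put $w_i=(v_i,u_i)$. By Corollary~\ref{cor:sparse}, $D$ has at most $\delta n^2$ edges. Suppose that $D$ has a matching of size $\mu\ge\gamma n/2$. Choose $N$ of its edges $a_ib_i$ at random. The probability that $D$ joins two of them is at most $\binom N2\delta n^2/\binom\mu2<1$. If it joins no two, then the sets $w_{a_i}^\perp$ and the points $w_{b_i}$ form a staircase of length $N$, which is impossible. So $D$ has a vertex cover of size less than $\gamma n$. The points $w_i$ with $i$ outside this cover form a clique $S$.

The set $B=\{a\in R:w_a\notin\overline S\}$ has size less than $\gamma n$, and we show that it is weak. Let $a\in B$, and let $T$ consist of the points $w_i$ for which $i\in R\setminus B$ is a neighbour of $a$ in $G$. Then $T\subseteq\overline S$, so $T$ is a clique and $\overline T\subseteq\overline S$. Since $u$ is compatible, $w_a\in T^\perp$. As $w_a\notin\overline T$, it follows from \eqref{eq:absorb} that $P_a=\pi(\overline T)$ misses $a$. It misses no neighbour of $a$ in $R\setminus B$, as required.

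Hence $B\subseteq B^*$. The points $w_i$ with $i\in R\setminus B^*$ all lie in the clique $\overline S$, so $u$ and $v$ have the same distances on $R\setminus B^*$. This set does not depend on $u$, and it has at least $(1-\eps)n$ elements.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:linear}]
In cases (i)--(iii), combine Theorem~\ref{thm:linear} with \eqref{eq:joined}. In case (iv), cover $X$ by $r$ balls $\Omega$, and split the configuration into $r$ classes accordingly. Classes with fewer than $\eps n/r$ points contain at most $\eps n$ points in total. On each other class, a $(\beta\eps/r)$-joined graph induces a $\beta$-joined graph, so the theorem applies. Finally, if $pn\to0$, then w.h.p.\ $n-o(n)$ vertices of $G$ are isolated, and an isolated vertex lies in no determined pair.
\end{proof}

It remains to prove the lemma. The parity argument in the first case below is in the spirit of Kurdyka's work on injective maps \cite{Kur99}.

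\begin{proof}[Proof of Lemma~\ref{lem:continuation}]
We start with a reduction for (b). The clique $K$ is the graph of a distance-preserving map $\iota\colon\pi(K)\to X$. Since $K$ is closed in $Z$ and $X$ is complete, $\pi(K)$ is closed in $\Omega$. Let $\gamma$ be a regular arc in $\Omega$, and suppose that $\gamma^{-1}(\pi(K))$ contains an interval. To show that this interval extends to the whole domain, it is enough to continue it past an endpoint. So we assume that $\gamma(t)\in\pi(K)$ for small $t\ge0$, and prove the same for small $t<0$. Write $y(t)=\iota(\gamma(t))$ for small $t\ge0$. This function is continuous.

\medskip\noindent\emph{Cases (ii)--(iv).} These include $\ell_q^d$ for even integers $q$. Let $F=\cos\dist$ on the sphere, and let $F=\dist^2$ otherwise. In each case $F$ determines the distance. Near every pair in $X^2$ whose distance also occurs in $\Omega$, the function $F$ is definable in $\Ran$ and analytic along every arc. For the manifolds, this is because $F$ is analytic near such a pair. For an analytic norm, a nonzero arc can be written near $t_0$ as $(t-t_0)^mg(t)$ with $g(t_0)\ne0$, and its squared norm is $(t-t_0)^{2m}\|g(t)\|^2$.

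Let $w=(x',y')$, and let $(x(t),z(t))$ be any arc in $Z$, regular or not. Let $O$ be the interior of the set of times at which the arc lies in $w^\perp$. At a limit point $t_0$ of $O$ we have $\dist(z(t_0),y')=\dist(x(t_0),x')$. So $F(x(t),x')-F(z(t),y')$ is analytic near $t_0$, and it vanishes on $O$. Hence $t_0\in O$. Thus $O$ is empty or the whole interval, which proves (a) for all arcs.

For (b), the set $K$ is cut out near $(\gamma(0),y(0))$ by finitely many equations definable in $\Ran$, so $y$ is definable in $\Ran$ near $0$. Apply Theorem~\ref{thm:Miller} in a chart of $X$. There are an integer $m\ge1$ and an arc $\psi$ in $X$, defined near $0$, with $y(s^m)=\psi(s)$ for small $s\ge0$. Choose $m$ minimal. The arc $(\gamma(s^m),\psi(s))$ lies in $K$ for small $s\ge0$, and hence for all small $s$ by the previous paragraph. If $m$ were even, then $\psi(-s)=\psi(s)$, because $K$ is the graph of a map. Then $\psi$ would be a power series in $s^2$, and $m/2$ would do in place of $m$. So $m$ is odd, and negative values of $s$ give the conclusion.

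\medskip\noindent\emph{Case (i) with $q\notin\mathbb Z$.} Let $w\in Z=\R^{2d}$. A regular arc $z(t)$ lies in $w^\perp$ exactly at the zeros of a function $f(t)=\sum_k\pm|z_k(t)-w_k|^q$. Each $z_k-w_k$ is constant or has only simple zeros. So near any $t_0$ we have
\[
f(t)=A(t)+|t-t_0|^qB(t),
\]
with $A$ and $B$ analytic. Suppose that the zeros of $f$ accumulate at $t_0$. As $q$ is not an integer, the two terms cannot have the same finite order of vanishing, so $A$ and $B$ are both identically zero. This proves (a).

For (b), we show that each coordinate $y_k$ is either constant near $0^+$ or extends analytically across $0$ with nonzero derivative. Then $(\gamma,y)$ extends to a regular arc, which lies in $K$ by (a).

The function $y$ is Lipschitz and definable in $\Ran^\R$ near $0$. By Theorem~\ref{thm:Miller}, each coordinate that is not constant near $0^+$ has an absolutely convergent expansion
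\[
y_k(t)=y_k(0)+\sum_{r\ge1}c_{k,r}t^r,
\]
with only finitely many real exponents $r$ below any bound. Let $\alpha_k\ge1$ be its least exponent with nonzero coefficient. For a real number $\zeta\ne0$, put
\[
h_r(\zeta)=\frac{e^{r\zeta}-1}{e^\zeta-1}>0.
\]
We have $\|y(e^\zeta t)-y(t)\|_q=\|\gamma(e^\zeta t)-\gamma(t)\|_q$ for small $t>0$. Dividing by $|e^\zeta t-t|$ gives
\begin{equation}\label{eq:expand}
\sum_k\Big|\sum_rc_{k,r}h_r(\zeta)t^{r-1}\Big|^q
=\sum_k\Big|\frac{\gamma_k(e^\zeta t)-\gamma_k(t)}{e^\zeta t-t}\Big|^q.
\end{equation}
We expand both sides in powers of $t$ and compare coefficients. Since $\gamma$ is regular, the right side is a convergent power series in $t$ and $e^\zeta t$. Its coefficients are therefore entire functions of $\zeta$. On the left, a term with $\alpha_k=1$ equals
\begin{equation}\label{eq:binomial}
|c_{k,1}|^q\Big(1+\sum_{r>1}\frac{c_{k,r}}{c_{k,1}}h_r(\zeta)t^{r-1}\Big)^q.
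\end{equation}
Its coefficients are polynomials in the functions $h_r$, so they are meromorphic on $\mathbb C$.

Suppose that some $\alpha_k$ exceeds $1$, and let $\alpha$ be the least such value. The terms with $\alpha_k>1$ contribute a positive multiple of $h_\alpha^q$ to the coefficient of $t^{q(\alpha-1)}$. By \eqref{eq:expand}, $h_\alpha^q$ extends to a meromorphic function on $\mathbb C$. Its logarithmic derivative is $qh_\alpha'/h_\alpha$, which has residue $q$ at the simple zero $2\pi i/\alpha$ of $h_\alpha$. This is impossible, as $q\notin\mathbb Z$. Hence $\alpha_k=1$ for all $k$.

Suppose next that a non-integer exponent occurs, and let $r$ be the least one. By \eqref{eq:binomial}, the coefficient of $t^{2(r-1)}$ on the left is a linear combination of products $h_{r_1}\cdots h_{r_j}$, with all $r_i>1$ and $\sum_i(r_i-1)=2(r-1)$. The function $h_{r_i}$ is entire if $r_i$ is an integer, and has a simple pole at $2\pi i$ otherwise. By the minimality of $r$, the only one of these products with a multiple pole at $2\pi i$ is $h_r^2$. Its coefficient is
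\[
\binom q2\sum_k|c_{k,1}|^{q-2}c_{k,r}^2>0.
\]
This contradicts \eqref{eq:expand}. So all exponents are integers, and each non-constant $y_k$ is a convergent power series with $y_k'(0)\ne0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:examples}}\label{sec:examples}

\begin{proof}[Proof of Theorem~\ref{thm:examples}(a)]
We construct $v$ so that the following holds. For all $a<b$, with $\ell=b-a$, some disagreement graph contains $ab$ and has all its edges inside the interval $(a-\ell,b+\ell)$. Then $ab$ is undetermined unless $G$ has an edge inside this interval.

This is enough. For fixed $\eps>0$, a reconstructible set of size at least $\eps n$ has at least $\eps n/2-1$ pairs of consecutive members at distance at most $2/\eps$ in $[n]$. Each such pair needs an edge $ij$ of $G$ with $|i-j|\le6/\eps$, and each edge serves only $O(1/\eps)$ of them. But w.h.p.\ $G$ has only $o(n)$ such edges.

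If $X$ is not strictly convex, take a maximal segment $[e-f,e+f]$ in its unit sphere. Then $\|e+sf\|=1$ if and only if $|s|\le1$. Let $v_i=ie$, and obtain $u$ from $v$ by adding $\ell f$ to $v_a$ and $-\ell f$ to $v_b$. The distance of $ab$ changes. Every other pair that changes joins $a$ or $b$ to an index less than $\ell$ away from it.

Now let $q\ge3$ be odd, and put $D=\binom{q+2}2$. The $q$th powers of the linear forms on $\R^3$ with positive coefficients span the space of forms of degree $q$, which has dimension $D$. Choose such linear forms $L_1,\dots,L_D$ whose $q$th powers are a basis. With $z_i=(i,i^2,i^3)$, let
\[
v_i=(L_1(z_i),\dots,L_D(z_i),0,\dots,0).
\]
Given $a<b$, put $c=(a+b)/2$ and $g(t)=(t-c)^3-\ell^2(t-c)/3$. Let $L$ be the linear form for which $g(t)-L(t,t^2,t^3)$ is constant. For small $\eta>0$, there are $\kappa_k>0$ with
\[
\sum_kL_k^q=\sum_k(\kappa_kL_k)^q+(\eta L)^q.
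\]
Let $u_i=(\kappa_1L_1(z_i),\dots,\kappa_DL_D(z_i),\eta L(z_i),0,\dots,0)$. For $i<j$, each $L_k(z_j-z_i)$ is positive, so
\[
\|u_j-u_i\|_q^q-\|v_j-v_i\|_q^q=\eta^q\big(|g(j)-g(i)|^q-(g(j)-g(i))^q\big).
\]
Thus $ij$ is a disagreement exactly when $g(j)<g(i)$. With $\sigma=i-c$ and $\tau=j-c$, this says that $\sigma^2+\sigma\tau+\tau^2<\ell^2/3$. The inequality holds for the pair $ab$, and it implies that $|\sigma|,|\tau|<2\ell/3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}(b) and (c)]
For (b), let $k\ge3$ be odd. Take a regular $2k$-gon in the plane whose $k$ diameters have length $1/2+\eta$, and project it to the torus. A pair with difference $z$ keeps its Euclidean distance if and only if $\|z\|_\infty\le1/2$. For small $\eta>0$, this fails only for diameters that are almost parallel to a coordinate axis. Let $v$ be a position of the polygon with no such diameter. Since $k$ is odd, no two diameters are perpendicular. So rotating the polygon until a given diameter is horizontal changes that distance and no other. All $k$ diameters are therefore loose.

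For (c), start with the flat torus. Choose disjoint small discs: one disc $Q$, and a disc $Q_{n,e}$ for each $n$ and each pair $e\subseteq[n]$. For each $n$, choose $v\in Q^n$ with no three points collinear, small enough that a translate of it fits into every $Q_{n,e}$. Choose a smooth function $h_{n,e}\ge0$, supported in $Q_{n,e}$, that is positive somewhere on the segment $e$ of this translate and vanishes on its other segments. Scale these functions so that $h=\sum h_{n,e}$ converges in $C^\infty$, and multiply the flat metric by $1+h$. No distance decreases, and the distances within $v$ do not change. Within the translate in $Q_{n,e}$, the distance of $e$ increases and all others stay the same. So every pair is loose in $[n]$.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

The following proposition, proved in Appendix~\ref{app}, limits how far our two general bounds can be improved.

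\begin{proposition}\label{prop:sharp}
\begin{enumerate}[label=(\alph*)]
\item For each $s\ge3$ there is a metric space $X$ with $\lambda(X)\le s-1$ that has configurations in which, for $p\ll n^{-2/(s-1)}$, w.h.p.\ no set of $s$ points is reconstructible.
\item There is a semialgebraic metric space that has configurations $v$ with $\lambda(v)\le1$ in which, for $p\le(\log n)/(4n)$, w.h.p.\ every reconstructible set has size $o(n)$.
\end{enumerate}
\end{proposition}

Part (b) bounds $\lambda$ only for the configurations in question. We do not know whether $\lambda(X)<\infty$ forces the threshold $1/n$ for a definable space $X$, nor whether $p\gg(\log n)/n$ is always enough to reconstruct almost all points in Theorem~\ref{thm:definable}. For odd $q\ge3$, we have not found the least dimension in which $\ell_q^d$ fails. Our arguments establish uniqueness only, and it would be interesting to find efficient algorithms in the spaces of Theorem~\ref{thm:linear}.

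The proofs of Theorems~\ref{thm:general} and~\ref{thm:definable} never use the triangle inequality. They apply equally to the completion of matrices $(f(v_i,v_j))_{i\ne j}$, where $f$ is any symmetric function, assumed definable in the second case.

\appendix
\section{Appendix}\label{app}

This appendix contains the two postponed proofs.

\begin{proof}[Proof of Lemma~\ref{lem:staircase}]
We prove the following by induction on $e$. For each definable family $\mathcal E$ of subsets of $Y$ of dimension at most $e$, there is a bound $N(\mathcal E)$ on the length of a staircase whose points all lie in one member of $\mathcal E$. This is trivial when all members are empty, and the case $\mathcal E=\{Y\}$ is the first assertion.

By analytic cell decomposition, there are an integer $c$ and a definable family $\mathcal C$ of connected analytic submanifolds, contained in $Y$ and of dimension at most $e$, such that each member of $\mathcal E$ is a union of at most $c$ members of $\mathcal C$. We can arrange that on each $C\in\mathcal C$ every coordinate function is constant or has no critical point. Indeed, the critical set of a non-constant analytic function on $C$ has smaller dimension than $C$. So we decompose again, compatibly with these critical sets, and repeat on the cells of smaller dimension.

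We claim that if $C\in\mathcal C$, $A\in\mathcal A$, and $C\not\subseteq A$, then $\dim(C\cap A)<\dim C$. Otherwise the interior $O$ of $C\cap A$ in $C$ is nonempty. Let $x\in C$ lie in the closure of $O$. Choose an analytic chart of $C$ at $x$ in which each non-constant coordinate function has all its partial derivatives nonzero at $x$. In a small box around $x$, every segment parallel to an axis is then a regular arc. The box contains a smaller box inside $O$. Since $A$ is arc-closed, extending this smaller box in one direction at a time shows that the whole box lies in $A$. So $O$ is open and closed in $C$, giving $C\subseteq A$. This proves the claim.

Let $\mathcal E'$ be the definable family of sets $C\cap A$ with $C\not\subseteq A$. Its members have dimension less than $e$. If $y_i$ is the first point of a staircase to lie in $C$, then $C\not\subseteq A_i$, and all later points in $C$ lie in $C\cap A_i$. So we may take $N(\mathcal E)=c(1+N(\mathcal E'))$.

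For the last assertion, select members of the given subfamily one at a time, each making the current intersection strictly smaller. Points chosen from the successive differences form a staircase, so the process stops within $N$ steps.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
For (a), let $H$ range over the complete graph on $\mathbb N$ and all finite $K_s$-free graphs with vertices in $\mathbb N$. Let $X$ be the disjoint union of copies $X_H$ of their vertex sets, each point being labelled by the vertex that it copies. Choose distinct numbers $\alpha_{ij}\in[1,2]$, one for each pair of natural numbers. If $ij$ is an edge of $H$, put the points labelled $i$ and $j$ in $X_H$ at distance $\alpha_{ij}$. Give each remaining pair of points a \emph{private} distance in $[1,2]$, used nowhere else.

We claim that every distance-preserving map $\phi$ from a set $T$ of $s$ points into $X$ is the inclusion. A distance determines the sum of the labels of its ends, and $s\ge3$, so $\phi$ preserves labels. If $T$ has no private distance, then $T$ and $\phi(T)$ both lie in the copy of the complete graph, and we are done. Otherwise $\phi$ fixes or swaps the ends $x,y$ of a private distance. If it swaps them, they have the same label and lie in different copies. A third point of $T$ then has a private distance to one of them, say $x$, which is incompatible with $\phi(x)=y$. So $\phi$ fixes $x$. The distances from $x$ to the other points of $X$ are distinct, and the claim follows.

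Suppose that $s$ disjoint pairs are loose in their union. If $ab$ is one of them, then no other index of the union has the same point as $a$ or $b$, since such a twin would determine the distance of $ab$. Let $u$ witness that $ab$ is loose, and take one index from each of the other pairs. Applying the claim to these points together with $v_a$, and then with $v_b$, gives $u_a=v_a$ and $u_b=v_b$. This is a contradiction, so $\lambda(X)\le s-1$.

Now let $v_i$ be the point labelled $i$ in the copy of the complete graph. For $p\ll n^{-2/(s-1)}$, w.h.p.\ $G$ is $K_s$-free. Then $X_G$ is a compatible configuration that differs from $v$ on every non-edge of $G$. This proves (a).

For (b), let $X=[0,1]\times([0,1]\cup\{-1\})$. For distinct points $(x,y)$ and $(x',y')$ with $x\ge x'$, define the distance to be $1+(x+x')/4$ if $x>x'$ and either $y=-1$ or $y'=x$. Define it to be $2$ in all other cases. Let $v_i=(i/n,-1)$.

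Suppose that $u_i=(x_i,y_i)$ witnesses that $ab$ is loose in $S$, where $a>b$ and $|S|\ge4$. Every index lies in a triangle of agreeing pairs, so $x_i=i/n$ for all $i\in S$. A pair $i>j$ therefore agrees exactly when $y_i=-1$ or $y_j=i/n$. Hence $y_a\ne-1$, and $y_j=a/n$ for every $j\in S\setminus\{b\}$ with $j<a$. Two such indices would disagree with each other, so there is at most one. Thus $a$ and $b$ are among the three smallest members of $S$, and $\lambda(v)\le1$.

Call a vertex $a$ \emph{good} if no vertex is reached from $a$ by two different decreasing paths in $G$. The expected number of decreasing paths from a given vertex is at most $e^{pn}$, and between two given vertices it is at most $pe^{pn}$. If $a$ is not good, then some decreasing path from $a$ is followed by two internally disjoint decreasing paths with the same ends. This has probability at most $e^{pn}\cdot n\cdot(pe^{pn})^2=o(1)$. So w.h.p.\ all but $o(n)$ vertices are good.

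For good $a$, define $u_i=(i/n,y_i)$ as follows. Put $y_a=0$. If $j<a$ is reached from $a$ by a decreasing path, with last edge $ij$, put $y_j=i/n$. Put $y_j=-1$ for all other $j$. Then $u$ is compatible, and it differs from $v$ on every non-edge $ab$ with $b<a$. So if $a$ is the largest good member of a reconstructible set, all smaller members are neighbours of $a$. As $G$ has maximum degree $o(n)$ w.h.p., the set has size $o(n)$.
\end{proof}

\end{document}
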